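\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Private Mean Estimation Without Knowing the Shape of the Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

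\begin{abstract}
We give one polynomial-time $(\eps,\delta)$-differentially private mean estimator in $\R^d$ that is nearly optimal for all data domains at once. For every bounded set $K$, its sample complexity on datasets lying in a rotated and translated copy of $K$ is within polylogarithmic factors of that of the best private algorithm designed for $K$, although it is told nothing about $K$. We characterize this sample complexity geometrically.

On a distribution with covariance $\Sigma$ and bounded $k$-th moments, the same algorithm, without knowing $k$, is $\alpha$-accurate given
\[
n=O\left(\frac{\tr\Sigma}{\alpha^2}\right)+\tilde O\left(\frac{d_*}{\eps\alpha^{\frac{k}{k-1}}}\right),
\qquad d_*=\min_{m\ge1}\left(m+\sqrt d\,\tau_m\right)\le d,
\]
samples, where $\tau_m$ is the $L^k$ distance from the data to the best $m$-dimensional subspace through the mean. We show that the second term is necessary whenever $k=2$, or $\eps$ is a constant, or $d_*=O(\sqrt d)$.
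\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

How many samples does it take to privately estimate a mean in high dimensions? Without privacy, the answer adapts to the data on its own. The empirical mean has expected squared error $\tr(\Sigma)/n$, where $\Sigma$ is the covariance, whatever the ambient dimension $d$ may be. Nobody has to tell it in which directions the data varies.

Under \emph{differential privacy} (DP)~\cite{DMNS06}, the standard estimators restrict each sample to some region, and then add enough noise to hide any one point of that region. Such an estimator is only as good as the region it is given, and the existing theory mostly assumes that a good one is supplied. If the data lies in a known set, the optimal error is governed by the geometry of that set~\cite{HT10,NTZ13,NT24}. If every direction has $k$-th moment at most $1$, Kamath, Singhal, and Ullman~\cite{KSU20} showed that a ball of the right radius gives accuracy $\alpha$ from roughly $d/\alpha^2+d/(\eps\alpha^{k/(k-1)})$ samples, which is optimal in the worst case~\cite{BD14,Nar23}.

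However, the worst case is a distribution that fills all $d$ directions. Data often concentrates near a much smaller set whose position is not known in advance, and privately learning that set can cost more than learning the mean. This leads to the following question.
\begin{quote}
\emph{What does privacy cost when the shape of the data is unknown, and can a single algorithm attain that cost for every shape?}
\end{quote}
We determine this cost, up to polylogarithmic factors, for every bounded domain in an unknown position, and we give a polynomial-time algorithm that attains it for all of them. We then show what replaces the dimension in the heavy-tailed bound above.

\subsection{Results, Techniques, and Discussion}

Call a finite set of points \emph{$\rho$-independent} if each of them is at distance at least $\rho$ from the affine hull of the others. For a nonempty bounded set $K\subset\R^d$ and $\alpha>0$, define
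\begin{equation}\label{eq:N}
N(K,\alpha)=\inf_{\rho>0}\left[\frac{\rho\sqrt d}{\alpha}+W(K,\alpha,\rho)\right],
\qquad
W(K,\alpha,\rho)=\sup_{Z,z_0}\left[|Z|+\frac1\alpha\Big\|\sum_{z\in Z}(z-z_0)\Big\|\right],
\end{equation}
where $Z$ ranges over the $\rho$-independent subsets of $K$ and $z_0$ ranges over $K$. The first term in $N$ is the price of spherical noise that hides displacements of length $\rho$. The second is the price of discarding points that stick out from the others by more than $\rho$.

A \emph{copy} of $K$ is its image under an orthogonal map followed by a translation. Throughout, $\tilde O(\cdot)$ hides factors polylogarithmic in $n$, $d$, $1/\delta$, and $R/\gamma$, where $R$ bounds the range and $\gamma$ is the smallest error of interest.

\begin{theorem}[Theorems~\ref{thm:master}, \ref{thm:domain}, and~\ref{thm:domain-lb}]\label{thm:intro-domain}
For every $0<\eps\le1$, $0<\delta<1/2$, and $0<\gamma\le R$, there is a polynomial-time $(\eps,\delta)$-DP algorithm with the following guarantee for every $K$ and every $\alpha\ge\gamma$. Given
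\[
n\ge\tilde O\left(\frac{N(K,\alpha)}{\eps}\right)
\]
points from any copy of $K$ inside the ball of radius $R$, it returns their mean to within $\ell_2$ error $\alpha$ with probability at least $9/10$.

Conversely, if $\delta\le\eps/(10\sqrt d)$ and $R\ge2\diam K+8\alpha$, then any $(\eps,\delta)$-DP algorithm that has this guarantee for a single pair $(K,\alpha)$ needs $n=\Omega(N(K,\alpha)/\eps)$.
\end{theorem}

The competing algorithm knows $K$ and $\alpha$ and has unlimited time, while ours knows neither. We may take $K$ to be the set of points in the input itself, so this is also an instance-optimality theorem. The competitor cannot be told the position of $K$ as well. For a known two-point domain no dependence on $d$ is needed at all, and no single algorithm can match this on all two-point domains without many more points: the neighborhood-optimal estimator of~\cite{HLY21}, for instance, loses a factor of $\sqrt d$ against such a competitor, and they show that this loss is inherent in a range of parameters. Here, hiding the position of $K$ is enough to bring the ratio down to polylogarithmic, for every $K$ simultaneously.

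\begin{remark}\label{rem:tube}
Let $K$ consist of the points of the unit ball within distance $\tau\le1$ of an $m$-dimensional subspace, with $1\le m\le d/2$. For $\alpha\le1$ we have $N(K,\alpha)=\Theta(\min\{m+\sqrt d\,\tau,\sqrt d\}/\alpha)$, as we check in Section~\ref{sec:ht-lemmata}. No eigenvalue gap is needed. When $\tau=0$, a known subspace would require only about $\sqrt m/(\eps\alpha)$ points, so not knowing the subspace replaces $\sqrt m$ by $\min\{m,\sqrt d\}$.
\end{remark}

We next turn to heavy-tailed distributions. For a distribution $\cD$ with mean $\mu$ and a fixed $k\ge 2$, let
\[
\tau_m(\cD)=\min_{\dim V\le m}\left(\E\dist(X-\mu,V)^k\right)^{1/k},
\qquad
d_*(\cD)=\min_{m\ge1}\left(m+\sqrt d\,\tau_m(\cD)\right),
\]
where $V$ ranges over linear subspaces and $X\sim\cD$. When $k=2$, $\tau_m^2$ is the sum of all but the top $m$ eigenvalues of the covariance.

\begin{theorem}[Theorem~\ref{thm:ht}]\label{thm:intro-ht}
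Let $k\ge2$ and $\gamma\le\alpha\le1$. Let $\cD$ have mean $\mu$ with $\|\mu\|\le R$, covariance $\Sigma$, and $\E|\ip{v,X-\mu}|^k\le1$ for all unit vectors $v$. Given
\[
n\ge O\left(\frac{\tr\Sigma}{\alpha^2}\right)+\tilde O\left(\frac{d_*(\cD)}{\eps\alpha^{\frac{k}{k-1}}}\right)
\]
samples from $\cD$, the algorithm of Theorem~\ref{thm:intro-domain} returns $\hat\mu$ with $\|\hat\mu-\mu\|\le\alpha$ with probability at least $9/10$.
\end{theorem}

The first term is the usual non-private cost. Taking $m=d$ recovers the bound of~\cite{KSU20} up to logarithmic factors, now without knowledge of $k$. Taking $m=1$ recovers the $\sqrt d$ dependence that Barber and Duchi~\cite{BD14} obtain when $\E\|X-\mu\|^k\le1$. Intermediate values of $m$ can be polynomially better than both, and the next result shows that this is the right tradeoff.

\begin{theorem}[Theorem~\ref{thm:ht-lb}]\label{thm:intro-ht-lb}
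Fix $k\geq 2$ and a nonincreasing sequence $(\tau_m)$ that vanishes for $m\ge d$, and let $d_*=\min_{m\geq 1}(m+\sqrt d\,\tau_m)$. Suppose that $\delta\le\eps/(10\sqrt d)$ and that $\alpha$ is below a small constant. Any $(\eps,\delta)$-DP algorithm that is $\alpha$-accurate for all $\cD$ with $k$-th moments bounded by $1$ and $\tau_m(\cD)\le\tau_m$ for all $m$ needs
\[
n=\Omega\left(\frac{d_*}{\eps\alpha^{\frac{k}{k-1}}}\right)
\]
samples, provided that $k=2$, or $\eps=\Omega(1)$, or $d_*=O(d^{k/(2k-2)})$.
\end{theorem}

The last condition always holds if $\E\|X-\mu\|^k\le1$. In the one remaining regime ($k>2$, small $\eps$, and large $d_*$), our lower bound is weaker by a factor of at most $1/\eps$, and we do not know the right answer for every sequence $(\tau_m)$.

For an example, take $k=2$ and $\tau_m=m^{-1/2}$ for $m<d$, as when the eigenvalues decay like $1/j^2$. Then $\tr\Sigma=O(1)$ but $d_*=\Theta(d^{1/3})$. If $\Sigma$ is known, running the estimator of~\cite{KSU20} on $O(\log d)$ blocks of eigenvectors takes $\tilde O(1/(\eps\alpha^2))$ samples, plus a term that does not depend on $\alpha$. If $\Sigma$ is unknown, the answer is $\tilde\Theta(d^{1/3}/(\eps\alpha^2))$. The penalty does not shrink as the sample grows, because a heavy-tailed distribution can always put an $\alpha$-sized part of its mean on a subpopulation that is too small to learn from.

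\paragraph{Techniques.}
Our estimator is a truncated mean with Gaussian noise. Both the truncation and the noise are shaped by an ellipsoid that is fit to the data and never released. We choose the ellipsoid by minimizing a Tyler-type loss plus the squared Riemannian distance to a ball of radius $\rho$. This objective is strongly geodesically convex, and each point contributes a gradient of norm at most $1$. Hence the ellipsoid is stable on \emph{every} dataset, even when $n\ll d$, and the algorithm needs no test for well-behaved inputs.

The optimality condition also tells us which points are discarded. Using determinantal sampling, we show that they are covered, fractionally, by $\tilde O(1/\eps)$ sets that are $\Omega(\rho)$-independent. The bias and the non-spherical part of the noise are therefore both controlled by $W$.

The lower bound shows that independent sets are exactly what a private algorithm cannot use. We may assume that the algorithm commutes with rotations. Suppose a point is at distance $\rho$ from the span of the others. When that point is absent, the algorithm cannot distinguish its direction from $d/2$ other directions, so the coefficient of the point in the output is $O(\alpha/(\rho\sqrt d))$. Privacy keeps the coefficient small when the point is present. Summing over the points shows that the algorithm misses the contribution of the whole set.

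\subsection{Related Work}

Our starting point is the work of Kamath, Singhal, and Ullman~\cite{KSU20}. Barber and Duchi~\cite{BD14} proved a lower bound matching it under pure DP, and Narayanan~\cite{Nar23} did so under approximate DP. Hopkins, Kamath, and Majid~\cite{HKM22} gave a polynomial-time pure-DP algorithm for $k=2$. These results do not adapt to the shape of the distribution.

The closest works to ours concern anisotropic data. Building on~\cite{ALNP24}, Dagan, Jordan, Yang, Zakynthinou, and Zhivotovskiy~\cite{DJYZZ24} obtained dimension-free bounds for sub-Gaussian distributions with known covariance. For unknown covariance they gave a bound that involves $d^{1/4}$ and the diagonal entries of $\Sigma$. Gaucher, Linder, Smith, Ullman, and Zakynthinou~\cite{GLSUZ26} then proved that dimension-free estimation is impossible for Gaussians with unknown covariance. They exhibit gaps of $\sqrt{d/n}$ and $\sqrt d/n^{3/2}$ between the errors with known and unknown covariance, and these gaps close once $n\ge d$. Singhal and Steinke~\cite{SS21} and Tsfadia~\cite{Tsf24} avoid the ambient dimension by privately releasing a subspace, which requires a large multiplicative eigenvalue gap.

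For a known domain, near-optimal mechanisms are given in~\cite{HT10,NTZ13,NT24}. For an unknown domain in high dimensions, the algorithms of~\cite{HLY21,TCKMS22} adapt to the diameter of the data. This corresponds to taking $\rho$ just above $\diam K$ in~\eqref{eq:N}, and it is optimal for a ball~\cite{PTU24}. Other notions of instance optimality, mostly for univariate problems, appear in~\cite{AD20,MSU22,DKSS23,DY23}.

Several of our ingredients have precedents. Gaussian noise with a stable, unreleased covariance was used for Mahalanobis error with $n\gtrsim d$ in~\cite{BGSUZ21,BHS23,KDH23}. Stability through strong convexity was used in~\cite{KMV22}, and on manifolds in~\cite{RBS21}. Our objective is a variant of Tyler's estimator~\cite{Tyl87}, whose geodesic convexity and regularizations are studied in~\cite{Wie12,DT16}. Mahpud, Omer, and Sheffet~\cite{MOS26} study the different problem of privately releasing a John ellipsoid. Refining a center over rounds follows~\cite{BDKU20}. Lemma~\ref{lem:dpp} is a fractional form of restricted invertibility~\cite{BT87}, proved in the style of volume sampling~\cite{AB13}. Our attack belongs to the fingerprinting family~\cite{BUV14,DSSUV15}, and placing the hard instance on a rare subpopulation is the device of~\cite{BD14,KSU20,Nar23}.

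\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm and $\bar x$ for the mean of a dataset $X=(x_1,\dots,x_n)$. Logarithms are natural unless marked. Running times count real arithmetic operations, eigendecompositions, and Gaussian samples.

\begin{definition}
A distribution with mean $\mu$ has \emph{$k$-th moment bounded by $1$} if $\E|\ip{v,X-\mu}|^k\le1$ for all unit vectors $v$.
\end{definition}

\begin{definition}
A finite family of points is \emph{$\rho$-independent} if each point is at distance at least $\rho$ from the affine hull of the others. A single point always qualifies. The family is \emph{linearly $\rho$-independent} if the same holds with the linear span in place of the affine hull.
\end{definition}

Equivalently, $Z$ is $\rho$-independent if each $z\in Z$ has a \emph{dual function}: an affine function $f_z$ that is $1$ at $z$, is $0$ on the rest of $Z$, and has gradient of norm at most $1/\rho$. The gradient may be taken in the span of the differences of points of $Z$. Linear $\rho$-independence is the same condition with $f_z$ linear. Both properties pass to subfamilies, and the linear one implies the affine one.

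\subsection{Privacy Preliminaries}

\begin{definition}[\cite{DMNS06}]
An algorithm $\cA$ on $(\R^d)^n$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\cA(X)\in E]\le e^\eps\Pr[\cA(X')\in E]+\delta$ for all events $E$ and all datasets $X,X'$ that differ in one entry.
\end{definition}

We use the standard facts that privacy survives post-processing, and that an adaptive sequence of $T$ algorithms, each $(\eps/T,\delta/T)$-DP, is $(\eps,\delta)$-DP.

\begin{lemma}[Group Privacy]\label{lem:group}
Let $\cA$ be $(\eps,\delta)$-DP, let $X,X'$ differ in at most $\ell$ entries, and put $b=e^{\eps\ell}-1$. Then $\Pr[\cA(X)\in E]\le(1+b)\Pr[\cA(X')\in E]+b\delta/\eps$ for all $E$. Moreover, if $|\psi|\le B$, then
\[
\E\psi(\cA(X))\le\E\psi(\cA(X'))+b\,\E|\psi(\cA(X'))|+2bB\delta/\eps .
\]
\end{lemma}
\begin{proof}
Iterating the definition gives the first claim, with additive term $\delta b/(e^\eps-1)\le b\delta/\eps$. For the second, integrate the first claim over the level sets of the positive part of $\psi$. Do the same for the negative part with $X$ and $X'$ exchanged, and use $1/(1+b)\ge1-b$.
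\end{proof}

\subsection{Gaussian Noise with a Data-Dependent Covariance}

Versions of the next lemma appear in~\cite{BGSUZ21,BHS23,KDH23}.

\begin{lemma}\label{lem:gauss}
Let $H$ be symmetric with $\|H\|_F\le1/2$, let $\|\Delta\|\le1$, and let $t\ge1$. If $P=\cN(0,I)$ and $P'=\cN(\Delta,e^{-H})$, then for all events $E$,
\[
P(E)\le\exp\left(3t\|H\|_F+4\sqrt t\,\|\Delta\|\right)P'(E)+2e^{-t}.
\]
\end{lemma}
\begin{proof}
Let $A=e^H-I$, so that $\|A\|_F\le1.3\|H\|_F$ and $\tr(A-H)\le\|H\|_F^2$. The log-likelihood ratio at $g\sim P$ is
\[
\tfrac12\left(g^\top Ag-\tr A\right)+\tfrac12\tr(A-H)-g^\top e^H\Delta+\tfrac12\Delta^\top e^H\Delta .
\]
By Lemma~\ref{lem:gauss-tails}, except with probability $2e^{-t}$, the first term is at most $2t\|A\|_F$ and the third is at most $\sqrt{2t}\,\|e^H\Delta\|$. Since $\|e^H\|_\op\le1.65$, the sum is then at most $3t\|H\|_F+4\sqrt t\,\|\Delta\|$.
\end{proof}

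\section{Estimating over an Unknown Domain}

In this section we construct the ellipsoid, state the algorithm, and prove a general accuracy guarantee for it. We then deduce both parts of Theorem~\ref{thm:intro-domain}.

\subsection{Technical Lemmata}

Fix $\lambda\ge8$ and $L\ge1$, and put $\Lambda=2\lambda L$. All datasets $Y=(y_1,\dots,y_n)$ in this subsection satisfy $n\|y_i\|^2\le e^L$ for every $i$. Let $h(s)=\min\{\max\{s,0\},1\}$ and $\phi(s)=\int_{-\infty}^sh$. For a positive definite matrix $M$, set
\[
s_i=\log(y_i^\top My_i),\qquad u_i=\frac{M^{1/2}y_i}{\|M^{1/2}y_i\|},\qquad h_i=h(s_i),\qquad w_i=1-h(s_i-1),
\]
with $s_i=-\infty$ and $u_i=0$ if $y_i=0$. The algorithm will keep $y_i$ with weight $w_i$. Note that $0\le1-w_i\le h_i$. Define
\[
F_Y(M)=\sum_i\phi(s_i)+\frac\lambda2\|\log M\|_F^2,
\qquad
G_Y(M)=\sum_ih_iu_iu_i^\top+\lambda\log M .
\]
We call $M$ \emph{balanced} for $Y$ if $\|G_Y(M)\|_F\le1$. The first lemma says that $G_Y$ is the gradient of $F_Y$, and that $F_Y$ is strongly convex and smooth along geodesics.

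\begin{lemma}\label{lem:convex}
Let $M\succ0$, let $H$ be symmetric, and put $M_t=M^{1/2}e^{tH}M^{1/2}$ and $f(t)=F_Y(M_t)$. Then $f'$ is locally Lipschitz, $f'(0)=\tr(G_Y(M)H)$, and $|f'(t)|\le\|G_Y(M_t)\|_F\|H\|_F$ for all $t$. For almost all $t$,
\[
\lambda\|H\|_F^2\le f''(t)\le\left(n+\lambda+\lambda\|\log M_t\|_\op\right)\|H\|_F^2 .
\]
\end{lemma}
\begin{proof}
We have $M^{1/2}e^{tH/2}=M_t^{1/2}O$ for an orthogonal matrix $O$, and so $M_{t+t'}=M_t^{1/2}e^{t'OHO^\top}M_t^{1/2}$. It therefore suffices to compute derivatives at $t=0$.

If $y_i\ne0$, then $s_i(t)=s_i(0)+\log(u_i^\top e^{tH}u_i)$. Hence $s_i'=u_i^\top Hu_i$ and $s_i''=\|Hu_i\|^2-(s_i')^2\ge0$. Since $h$ is nondecreasing, $1$-Lipschitz, and takes values in $[0,1]$, the function $\phi(s_i(t))$ has derivative $h_iu_i^\top Hu_i$, and its second derivative lies in $[0,\|Hu_i\|^2]$.

For the regularizer, work in an eigenbasis of $M$, with eigenvalues $m_a=e^{\ell_a}$. The first two derivatives of $M_t$ are $M^{1/2}HM^{1/2}$ and $M^{1/2}H^2M^{1/2}$. By Lemma~\ref{lem:dk}, $\frac12\|\log M_t\|_F^2$ has derivative $\tr(H\log M)$ and second derivative
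\[
\sum_{a,b}H_{ab}^2\left(\frac{\ell_a+\ell_b}2+\frac{\ell_am_b-\ell_bm_a}{m_a-m_b}\right)
=\sum_{a,b}H_{ab}^2\cdot\frac{\ell_a-\ell_b}2\coth\frac{\ell_a-\ell_b}2,
\]
where terms with $m_a=m_b$ are defined by continuity. The claim follows from $1\le x\coth x\le1+|x|$.
\end{proof}

\begin{lemma}\label{lem:compute}
A balanced matrix can be computed deterministically in time $\mathrm{poly}(n,d,\lambda,L)$.
\end{lemma}
\begin{proof}
Let $B=n+2\lambda+\sqrt{2nL\lambda}$, and start at $M=I$, where $F_Y\le nL$. While $M$ is not balanced, replace it by $M^{1/2}e^HM^{1/2}$, where $H=-G_Y(M)/(B\|G_Y(M)\|_F)$.

If $F_Y(M)\le nL$, then $\|\log M\|_\op\le\sqrt{2nL/\lambda}$, and this norm grows by at most $1$ along the step. By Lemma~\ref{lem:convex}, $f'(0)\le-1/B$ and $f''\le1/B$ on $[0,1]$. Each step thus decreases $F_Y$ by at least $1/(2B)$. Since $F_Y\ge0$, there are at most $2BnL$ steps.
\end{proof}

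The next lemma says that the points outside the ellipsoid are spread over many directions. It also bounds the size of the ellipsoid in terms of those points.

\begin{lemma}\label{lem:structure}
If $M$ is balanced for $Y$, then
\[
M\preceq2I,\qquad\sum_ih_iu_iu_i^\top\preceq\Lambda I,\qquad\tr M^{-1}\le2d+\frac2\lambda\sum_ih_i\|y_i\|^2 .
\]
\end{lemma}
\begin{proof}
Write $G=G_Y(M)$. We have $\lambda\log M\preceq G\preceq I$, which gives the first claim.

Let $v$ be a unit eigenvector of $M$ with eigenvalue $e^{-\ell}$. If $h_i>0$, then $s_i>0$, so $\ip{u_i,v}^2\le e^{-\ell}\|y_i\|^2\le e^{L-\ell}/n$. Evaluating $v^\top Gv$ gives $\lambda\ell\le1+e^{L-\ell}$, which forces $\ell\le L$. Therefore $\sum_ih_iu_iu_i^\top=G-\lambda\log M\preceq(1+\lambda L)I\preceq\Lambda I$.

Finally, multiply the identity $\lambda\log M^{-1}=\sum_ih_iu_iu_i^\top-G$ by $M^{-1}$ and take traces. We have $x\log x\ge x-1$, and $u_i^\top M^{-1}u_i=e^{-s_i}\|y_i\|^2\le\|y_i\|^2$ whenever $h_i>0$. Thus
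\[
\lambda(\tr M^{-1}-d)\le\sum_ih_i\|y_i\|^2+\tr M^{-1},
\]
and the third claim follows by rearranging.
\end{proof}

We now prove stability. Changing one point can change the weights of many other points, and Lemma~\ref{lem:structure} is what prevents these changes from adding up.

\begin{lemma}\label{lem:stable}
Let $Y,Y'$ differ in one entry, and let $M,M'$ be balanced for them, with weights $w,w'$. Put $H=\log(M^{-1/2}M'M^{-1/2})$. Then
\[
\|H\|_F\le\frac4\lambda
\qquad\text{and}\qquad
\Big\|M^{1/2}\Big(\sum_iw_i'y_i'-\sum_iw_iy_i\Big)\Big\|\le120L .
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:convex} to $F_Y$ along the curve from $M_0=M$ to $M_1=M'$. The matrices $G_Y(M')$ and $G_{Y'}(M')$ differ by at most $2$ in Frobenius norm, so $\|G_Y(M')\|_F\le3$. Hence
\[
\lambda\|H\|_F^2\le f'(1)-f'(0)\le4\|H\|_F .
\]
This is the first claim. In particular, $\|H\|_\op\le1/2$.

Let $j$ be the index of the changed entry. A point with positive weight has $s<2$, so $\|M^{1/2}w_jy_j\|\le e$ and $\|M^{1/2}w_j'y_j'\|\le e^{5/4}$. These two terms contribute at most $7$.

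Let $J$ be the set of $i\ne j$ with $w_i\ne w_i'$, and let $s_i'$ be the value of $s_i$ under $M'$. Then $s_i'-s_i=\log(u_i^\top e^Hu_i)$, which has absolute value at most $1/2$. So every $i\in J$ has $1/2<s_i<5/2$. This gives $\|M^{1/2}y_i\|\le3.5$ and $h_i\ge1/2$, and therefore $\sum_{i\in J}u_iu_i^\top\preceq2\Lambda I$ by Lemma~\ref{lem:structure}.

By Jensen's inequality and $\log x\le x-1$,
\[
-\|Hu_i\|\le s_i'-s_i\le\|(e^H-I)u_i\|\le2\|Hu_i\| .
\]
Since $|w_i'-w_i|\le|s_i'-s_i|$, Cauchy--Schwarz gives, for every unit vector $v$,
\[
\sum_{i\in J}|w_i'-w_i|\,|\ip{v,M^{1/2}y_i}|
\le7\Big(\sum_{i\in J}\|Hu_i\|^2\Big)^{1/2}\Big(\sum_{i\in J}\ip{v,u_i}^2\Big)^{1/2}
\le14\Lambda\|H\|_F\le112L .\qedhere
\]
\end{proof}

The last lemma connects the discarded points to independent sets.

\begin{definition}
A vector $\theta\in[0,1]^n$ is \emph{$\rho$-light} for $X$ if there is a random set $Z\subseteq[n]$ such that $(x_i)_{i\in Z}$ is always $\rho$-independent and $\Pr[i\in Z]=\theta_i/(4\Lambda)$ for all $i$.
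\end{definition}

We can always delete elements of $Z$ at random. So it suffices to have $\Pr[i\in Z]\ge\theta_i/(4\Lambda)$, and any nonnegative vector that is coordinatewise below a $\rho$-light vector is also $\rho$-light.

\begin{lemma}\label{lem:dpp}
If $M$ is balanced for $Y$, then $(h_i)_{i\le n}$ is $\frac13$-light for $Y$.
\end{lemma}
\begin{proof}
Let $A$ be the Gram matrix of the vectors $\sqrt{h_i/\Lambda}\,u_i$. By Lemma~\ref{lem:structure}, $A\preceq I$. Draw $S\subseteq[n]$ with probability $\det(A_S)/\det(I+A)$, where $A_S$ is the principal submatrix; these numbers sum to $1$. By Cramer's rule, $\Pr[i\notin S]=((I+A)^{-1})_{ii}$. Hence
\[
\Pr[i\in S]=\left(A(I+A)^{-1}\right)_{ii}\ge\frac{A_{ii}}2=\frac{h_i}{2\Lambda}.
\]
For $i\in S$, let $q_i(S)$ be the distance from $u_i$ to the span of $\{u_l:l\in S\setminus\{i\}\}$. Then $\det A_S=\det(A_{S\setminus\{i\}})\,q_i(S)^2h_i/\Lambda$. Summing over $S$, we get
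\[
\Pr[i\in S\text{ and }q_i(S)<1/2]\le\frac{h_i}{4\Lambda}.
\]
So $Z=\{i\in S:q_i(S)\ge1/2\}$ contains $i$ with probability at least $h_i/(4\Lambda)$.

Every $i\in Z$ has $h_i>0$, and so $\|M^{1/2}y_i\|\ge1$. Thus $(M^{1/2}y_i)_{i\in Z}$ is linearly $\frac12$-independent. Since $M\preceq2I$, the family $(y_i)_{i\in Z}$ is linearly $\frac13$-independent.
\end{proof}

\subsection{The Algorithm}

The algorithm maintains a center and tries to halve its error in each round. It does not know when this stops working, so it also limits the length of each step. The rounds after that point can then do only a constant factor of damage.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Shape-Adaptive Mean Estimator $\textsc{SAME}_{\eps,\delta,R,\gamma}(X)$}\label{alg:main}
\KwIn{Points $x_1,\dots,x_n\in\R^d$. Parameters $0<\eps\le1$, $0<\delta<1/2$, $0<\gamma\le R$.}
\KwOut{$\hat\mu\in\R^d$.}
Set parameters: $T\gets\lceil\log_2(5R/\gamma)\rceil$,\quad $L\gets\log(240^2n^3d)$,\quad $\lambda\gets24T\log(2T/\delta)/\eps$\;
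$\Lambda\gets2\lambda L$,\quad $\kappa\gets1+\sqrt{2\log(100T)}$,\quad $c_0\gets0$\;
\For{$t\gets0,\dots,T-1$}{
 \tcp{Recenter and rescale}
 $D_t\gets2^{-t}R$,\quad $\rho_t\gets nD_t/(240\kappa\Lambda\sqrt d)$\;
 $y_i\gets(x_i-c_t)/\rho_t$ for all $i$; set $y_i\gets0$ if $\|y_i\|>240n\sqrt d$\;
 \tcp{Fit the ellipsoid}
 Compute a balanced matrix $M$ for $Y$ by Lemma~\ref{lem:compute}, and its weights $w_i$\;
 \tcp{Release a noisy truncated mean}
 $v_t\gets\frac{\rho_t}n\left(\sum_iw_iy_i+20\Lambda M^{-1/2}g\right)$, where $g\sim\cN(0,I)$\;
 $c_{t+1}\gets c_t+v_t\cdot\min\{1,2D_t/\|v_t\|\}$\;
}
\Return $\hat\mu\gets c_T$\;
\end{algorithm}

All of our logarithmic losses are collected in the quantity
\[
\Gamma=\kappa^2L\Lambda=O\left(\frac{\log^2(2nd)\cdot T\log T\cdot\log(T/\delta)}{\eps}\right)=\tilde O(1/\eps).
\]

\begin{theorem}\label{thm:master}
Algorithm~\ref{alg:main} is $(\eps,\delta)$-DP and runs in time $\mathrm{poly}(n,d,1/\eps,\log(1/\delta),T)$. Moreover, let $\eta=10^{-3}$, $n\ge\Gamma$, $\alpha\ge\gamma$, $\|\mu\|\le R$, and $r=\eta n\alpha/(\Gamma\sqrt d)$. Suppose that
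\begin{equation}\label{eq:cond1}
\|\bar x-\mu\|\le\eta\alpha,\qquad\max_i\|x_i-\mu\|\le\eta n\alpha,
\end{equation}
and that every $\theta$ that is $r$-light for $X$ satisfies
\begin{equation}\label{eq:cond2}
\sum_i\theta_i\le\eta^2n,\qquad
\Big\|\sum_i\theta_i(x_i-\mu)\Big\|\le\eta n\alpha,\qquad
\Gamma\sum_i\theta_i\|x_i-\mu\|^2\le(\eta n\alpha)^2 .
\end{equation}
Then $\|\hat\mu-\mu\|\le\alpha$ with probability at least $0.99$.
\end{theorem}
\begin{proof}
In every round $n\|y_i\|^2\le e^L$, so the lemmata above apply. The running time follows from Lemma~\ref{lem:compute}.

\medskip\noindent\textbf{Privacy}:\\
Fix a round and its center $c_t$. Neighboring inputs give datasets $Y,Y'$ that differ in at most one entry. Let $M$ and $H$ be as in Lemma~\ref{lem:stable}. Apply to $v_t$ the affine map that turns its distribution under $Y$ into $\cN(0,I)$, with linear part proportional to $M^{1/2}$. Its distribution under $Y'$ becomes $\cN(\Delta,e^{-H})$, where
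\[
\|H\|_F\le\frac4\lambda,\qquad\|\Delta\|\le\frac{120L}{20\Lambda}=\frac3\lambda .
\]
Lemma~\ref{lem:gauss}, with its tail parameter set to $\log(2T/\delta)$, shows that the round is $(\eps/T,\delta/T)$-DP. Composing the $T$ rounds proves the claim.

\medskip\noindent\textbf{Accuracy}:\\
By Lemma~\ref{lem:gauss-tails} and a union bound, with probability at least $0.99$ every round has $\|M^{-1/2}g\|\le\kappa\sqrt{\tr M^{-1}}$. Assume that this holds. Let $t^*\le T$ be the first index with $D_{t^*}\le\alpha/5$. We show by induction that $\|c_t-\mu\|\le D_t$ for all $t\le t^*$. This is true for $t=0$.

Consider a round $t<t^*$, so that $\alpha<5D_t$, and write $z_i=x_i-c_t$. By~\eqref{eq:cond1} and $n\geq\Gamma$,
\[
\|z_i\|\le\eta n\alpha+D_t\le nD_t\le240n\sqrt d\,\rho_t,
\]
so no point is set to zero. We have $\rho_t/3\ge r$, because $\Gamma\ge4\kappa\Lambda$. By Lemma~\ref{lem:dpp}, both $(h_i)$ and $(1-w_i)$ are $r$-light for $X$. The error of the step is
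\[
c_t+v_t-\mu=(\bar x-\mu)-\frac1n\sum_i(1-w_i)z_i+\frac{20\Lambda\rho_t}nM^{-1/2}g .
\]
By~\eqref{eq:cond1} and~\eqref{eq:cond2}, the first two terms together have norm at most $2\eta\alpha+\eta^2D_t$. By Lemma~\ref{lem:structure}, the third has norm at most
\[
\frac{20\kappa\Lambda}n\Big(2d\rho_t^2+\frac2\lambda\sum_ih_i\|z_i\|^2\Big)^{1/2}
\le\frac{D_t}8+\frac{40\sqrt\Gamma}n\Big(\sum_ih_i\|z_i\|^2\Big)^{1/2}
\le\frac{D_t}8+40\eta(\alpha+D_t).
\]
The last step uses $\|z_i\|\le\|x_i-\mu\|+D_t$, the first and third bounds in~\eqref{eq:cond2}, and $\Gamma\le n$. The total is less than $D_t/2$. In particular $\|v_t\|\le2D_t$, so the step is not shortened, and the induction goes through.

The remaining rounds move the center by at most $\sum_{t\ge t^*}2D_t\le4D_{t^*}$. Therefore $\|\hat\mu-\mu\|\le5D_{t^*}\le\alpha$.
\end{proof}

\begin{theorem}\label{thm:domain}
There is an absolute constant $C$ such that the following holds for every nonempty bounded $K\subset\R^d$ and every $\alpha\ge\gamma$. If $n\ge C\Gamma\cdot N(K,\alpha)$, the points of $X$ lie in a copy of $K$, and $\|\bar x\|\le R$, then Algorithm~\ref{alg:main} satisfies $\|\hat\mu-\bar x\|\le\alpha$ with probability at least $0.99$.
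\end{theorem}
\begin{proof}
The quantity $N=N(K,\alpha)$ is at least $1$ and is the same for all copies of $K$, so we may assume that the points lie in $K$. We apply Theorem~\ref{thm:master} with $\mu=\bar x$.

Choose $\rho$ with $\rho\sqrt d/\alpha+W(K,\alpha,\rho)\le2N$. If $C\ge2/\eta$, then $r\ge\rho$. Since $\bar x$ is a convex combination of points of $K$, every $r$-independent family $(x_i)_{i\in Z}$ satisfies
\[
|Z|\le2N,\qquad\Big\|\sum_{i\in Z}(x_i-\bar x)\Big\|\le2N\alpha .
\]
Single points give $\|x_i-\bar x\|\le2N\alpha$, which implies~\eqref{eq:cond1}. The same bound holds for all subsets of $Z$, so every signed sum $\sum_{i\in Z}\pm(x_i-\bar x)$ has norm at most $4N\alpha$. Averaging over the signs gives $\sum_{i\in Z}\|x_i-\bar x\|^2\le16N^2\alpha^2$.

Now let $\theta$ be $r$-light. Taking expectations over its random set $Z$, we obtain
\[
\sum_i\theta_i\le8\Lambda N,\qquad
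\Big\|\sum_i\theta_i(x_i-\bar x)\Big\|\le8\Lambda N\alpha,\qquad
\sum_i\theta_i\|x_i-\bar x\|^2\le64\Lambda N^2\alpha^2 .
\]
Since $\Lambda\le\Gamma$, these imply~\eqref{eq:cond2} when $C\ge8/\eta^2$.
\end{proof}

\subsection{Lower Bound}

The following lemma is the source of all our lower bounds. It needs accuracy only on the rotations of a single dataset.

\begin{lemma}\label{lem:orbit}
Let $d\ge2^{16}$, and let $\cA$ be $(\eps,\delta)$-DP with $\delta\le\eps/(10\sqrt d)$. Let $v_1,\dots,v_j$ be linearly $\rho$-independent, where $j\le d/2$, and let $V_i$ be the span of $\{v_l:l\ne i\}$. Let $X$ consist of $n_i\ge1$ copies of each $v_i$, with all other entries zero. Suppose that:
\begin{enumerate}
\item for a uniformly random orthogonal matrix $U$, $\Pr[\|\cA(UX)-U\bar x\|\le\alpha]\ge1/2$;
\item $\dist(\bar x,V_i)\le20\alpha$ for all $i$;
\item some unit vector $e$ has $\ip{e,\bar x}\ge8\alpha$ and $\ip{e,v_i}\ge0$ for all $i$.
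\end{enumerate}
Then
\[
\ip{e,\bar x}\le\frac{150\alpha}{\rho\sqrt d}\sum_i\left(e^{\eps n_i}-1\right)\ip{e,v_i}.
\]
In particular, if $n_i\le1/\eps$ for all $i$, then $\rho\sqrt d\le300\,\eps n\alpha$.
\end{lemma}
\begin{proof}
Replace $\cA$ by the algorithm $X'\mapsto U^\top\cA(UX')$. It is still $(\eps,\delta)$-DP, and it is $\alpha$-accurate on $X$ with probability at least $1/2$. Its output distribution on any dataset is invariant under the orthogonal maps that fix all points of that dataset.

Let $a_1,\dots,a_j$ be the dual basis of $v_1,\dots,v_j$ within their span, so that $a_i\perp V_i$ and $\|a_i\|\le1/\rho$. Define the cutoff $\chi(y)=h(2-\|y-\bar x\|/\alpha)$ and the test functions
\[
\psi_i(y)=\ip{a_i,y}\,\chi(y).
\]
The vector $\sum_i\ip{e,v_i}a_i$ is the projection of $e$ onto the span, which contains $\bar x$. Also, $\chi$ equals $1$ within distance $\alpha$ of $\bar x$ and vanishes beyond distance $2\alpha$. Hence
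\begin{equation}\label{eq:orbit-low}
\sum_i\ip{e,v_i}\,\E\psi_i(\cA(X))\ge(\ip{e,\bar x}-2\alpha)\,\E\chi(\cA(X))\ge\frac38\ip{e,\bar x}.
\end{equation}

Fix $i$. Let $y$ be the output on the dataset in which the copies of $v_i$ are replaced by zeros, and let $y_\perp$ be its projection onto $V_i^\perp$. The distribution of $y_\perp$ is spherically symmetric in a space of dimension at least $d/2$. So
\begin{equation}\label{eq:sphere}
\E\left[|\ip{a_i,y}|\cdot\mathbf 1\{\|y_\perp\|\le22\alpha\}\right]\le\frac{32\alpha\|a_i\|}{\sqrt d}.
\end{equation}
By the second assumption, $\chi(y)=0$ unless $\|y_\perp\|\le22\alpha$. Thus $|\psi_i|\le22\alpha\|a_i\|$ everywhere, and $\E|\psi_i(y)|$ is bounded by~\eqref{eq:sphere}.

Let $O$ be the reflection in the hyperplane orthogonal to $a_i$. Then $Oy$ has the same distribution as $y$. Since $\ip{a_i,\bar x}=n_i/n$, we have $\|\bar x-O\bar x\|=2n_i/(n\|a_i\|)$. The function $\chi$ is $(1/\alpha)$-Lipschitz in $\|y-\bar x\|$, so~\eqref{eq:sphere} gives
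\[
\E\psi_i(y)=\frac12\,\E\big[\ip{a_i,y}(\chi(y)-\chi(Oy))\big]\le\frac{32}{\sqrt d}\cdot\frac{n_i}n .
\]
By Lemma~\ref{lem:group},
\[
\E\psi_i(\cA(X))\le\frac{32}{\sqrt d}\cdot\frac{n_i}n+\left(e^{\eps n_i}-1\right)\frac{37\alpha}{\rho\sqrt d}.
\]
Multiply by $\ip{e,v_i}\ge0$ and sum over $i$. The first terms add up to at most $\frac18\ip{e,\bar x}$, and comparing with~\eqref{eq:orbit-low} proves the main claim. The last claim follows from $e^x-1\le2x$ on $[0,1]$.
\end{proof}

\begin{theorem}\label{thm:domain-lb}
Let $K\subset\R^d$ be nonempty and bounded, with diameter $D$. Let $\eps\le1$, $\delta\le\eps/(10\sqrt d)$, and $R\ge2D+8\alpha$. Suppose that $\cA$ is $(\eps,\delta)$-DP, and that $\Pr[\|\cA(X)-\bar x\|\le\alpha]\ge9/10$ whenever the $n$ points of $X$ lie in a copy of $K$ contained in the ball of radius $R$ around the origin. Then $n=\Omega(N(K,\alpha)/\eps)$.
\end{theorem}
\begin{proof}
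We first prove a univariate bound, and then bound the two terms of $W$ in turn.

\medskip\noindent\textbf{Step 1: The diameter.}
Suppose that two valid datasets differ in $\ell$ entries, and that their means are more than $2\alpha$ apart. Lemma~\ref{lem:group} gives $0.9\le0.1e^{\eps\ell}+0.1(e^{\eps\ell}-1)$, and so $\ell\ge1.6/\eps$. Two constant datasets at distance $3\alpha$ show that $\eps n\ge1.6$.

If $D>4\alpha$, choose $z,z'\in K$ with $\|z-z'\|\ge D/2$. Starting from $n$ copies of $z$, replace $\ell$ of them by $z'$, where $\ell\le n$ is the least integer with $\ell\|z-z'\|>2\alpha n$. Then $2\alpha n/\|z-z'\|\ge\ell-1\ge0.6/\eps$. In all cases we obtain
\begin{equation}\label{eq:diam}
\eps n\ge1.6,\qquad D\le7\eps n\alpha .
\end{equation}
Taking $\rho=D+\alpha$ in~\eqref{eq:N} gives $N(K,\alpha)\le(\sqrt d+1)(1+D/\alpha)$. This proves the theorem for $d<2^{16}$.

Now let $d\ge2^{16}$, $s=\lfloor1/\eps\rfloor$, and $\rho=1000\,\eps n\alpha/\sqrt d$. It suffices to show that $W(K,\alpha,\rho)=O(\eps n)$. By the last claim of Lemma~\ref{lem:orbit}, no dataset with at most $s$ copies each of linearly $\frac\rho2$-independent vectors can satisfy all three assumptions of that lemma. In both constructions below, the first assumption holds by the accuracy of $\cA$. The second holds because
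\[
\dist(\bar x,V_i)=\frac{n_i}n\dist(v_i,V_i)\le\frac{sD}n\le7\alpha .
\]
Fix a $\rho$-independent set $Z\subseteq K$ and a point $z_0\in K$.

\medskip\noindent\textbf{Step 2: The size of $Z$.}
Let $J=\lceil n/s\rceil$, so that $2\le J\le3\eps n$. We claim that $|Z|\le2J$. If $J>d/2$, this follows from $|Z|\le d+1$.

Otherwise, suppose that $Z$ contains $J$ points $z_1,\dots,z_J$, and note that $\rho\le D$. Let $e$ be a unit vector orthogonal to their differences. Put $a=D+8\alpha$ and $v_i=z_i-z_1+ae$. Let $f_i$ be the dual function of $z_i$ among these $J$ points, with gradient orthogonal to $e$. The linear function
\[
x\mapsto\ip{\nabla f_i,x}+f_i(z_1)\ip{e,x}/a
\]
is $1$ at $v_i$, is $0$ at the other $v_l$, and has norm at most $2/\rho$. So the $v_i$ are linearly $\frac\rho2$-independent.

Form a dataset of size $n$ using between $1$ and $s$ copies of each $v_i$. All of its rotations lie in copies of $K$ within radius $2D+8\alpha$. Since $\ip{e,v_i}=a\ge8\alpha$ for all $i$, the third assumption holds too, which is a contradiction. This proves the claim.

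\medskip\noindent\textbf{Step 3: The sum over $Z$.}
Let $e$ be a unit vector in the direction of $\sum_{z\in Z}(z-z_0)$, and discard the points with $\ip{e,z-z_0}<0$. By Step 2 and $|Z|\le d+1$, we can split the remaining points into at most four parts, each of size at most $\min\{d/2,n/s\}$.

Fix a nonempty part, with dual functions $f_z$. Remove from it a point $z^*$ that maximizes $|f_z(z_0)|$, and call what remains $Z'$. For $z\in Z'$, the function
\[
f_z-\frac{f_z(z_0)}{f_{z^*}(z_0)}f_{z^*}\qquad(\text{with }0/0=0)
\]
is $1$ at $z$, vanishes at $z_0$ and on the rest of $Z'$, and has gradient of norm at most $2/\rho$. So the vectors $z-z_0$, for $z\in Z'$, are linearly $\frac\rho2$-independent.

Take $s$ copies of each of these vectors, and fill the dataset with zeros. It lies in $K-z_0$. The third assumption must fail, and so $\frac sn\sum_{z\in Z'}\ip{e,z-z_0}<8\alpha$. Adding back $z^*$, the part contributes at most $8\alpha n/s+D\le23\,\eps n\alpha$ in direction $e$, by~\eqref{eq:diam}.

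Combining the two steps, $W(K,\alpha,\rho)\le6\eps n+92\eps n$.
\end{proof}

\section{Estimating Heavy-Tailed Distributions}

We now run the same algorithm on independent samples from a distribution with bounded $k$-th moment.

\subsection{Technical Lemmata}\label{sec:ht-lemmata}

The first lemma says that independent sets near a low-dimensional subspace are small.

\begin{lemma}\label{lem:tube}
Let $V$ be a subspace of dimension $m$, and let $\mu\in\R^d$. If $Z$ is $r$-independent and $\dist(z-\mu,V)\le r/2$ for all $z\in Z$, then $|Z|\le2m+2$.
\end{lemma}
\begin{proof}
Let $Q$ be the projection onto $V^\perp$. The matrix $(f_z(z'))_{z,z'\in Z}$ of values of the dual functions is the identity. Let $A_{zz'}=\ip{\nabla f_z,Q(z'-\mu)}$. Then $I-A$ has rank at most $m+1$, so at least $|Z|-m-1$ singular values of $A$ are at least $1$.

On the other hand, $A$ is a product of two matrices with Frobenius norms at most $\sqrt{|Z|}/r$ and $\sqrt{|Z|}\,r/2$. So its singular values sum to at most $|Z|/2$. Hence $|Z|-m-1\le|Z|/2$.
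\end{proof}

This lets us verify Remark~\ref{rem:tube}. The upper bound follows by taking $\rho=2\tau$ (or $\rho\to0$ if $\tau=0$) and $\rho=3$ in~\eqref{eq:N}. For the lower bound, let $V$ be spanned by $e_1,\dots,e_m$ and take $z_0=0$. Use the $\frac\tau2$-independent set $\{(e_1+\tau e_i)/2:i>m\}$ when $\rho\le\tau/2$. Use the $\frac12$-independent set $\{(e_1+e_i)/2:i\le m\}$ when $\tau/2<\rho\le1/2$. When $\rho>1/2$, the first term in~\eqref{eq:N} suffices.

The second lemma is a standard bound on the total contribution of a small part of the sample.

\begin{lemma}\label{lem:resilience}
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ with mean $0$, covariance $\Sigma$, and $k$-th moment bounded by $1$, and let $0<q\le1$. With probability at least $0.99$, every $\theta\in[0,1]^n$ with $\sum_i\theta_i\le qn$ satisfies
\[
\Big\|\sum_i\theta_i\xi_i\Big\|\le2nq^{1-1/k}+200\sqrt{n\tr\Sigma}.
\]
\end{lemma}
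\begin{proof}
Let $s=q^{-1/k}$. For $\|v\|\le1$, we have
\[
\sum_i\theta_i\ip{v,\xi_i}\le qns+\sum_i(\ip{v,\xi_i}-s)_+,
\qquad
\E(\ip{v,\xi_i}-s)_+\le s^{1-k}.
\]
Both $qns$ and $ns^{1-k}$ equal $nq^{1-1/k}$. The supremum over $\|v\|\le1$ of the last sum minus its expectation is nonnegative. By Lemma~\ref{lem:contraction}, this supremum has mean at most $2\sqrt{n\tr\Sigma}$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Upper Bound}

\begin{theorem}\label{thm:ht}
There is an absolute constant $C$ such that the following holds for all $k\ge2$ and $\gamma\le\alpha\le1$. Let $\cD$ have mean $\mu$ with $\|\mu\|\le R$, covariance $\Sigma$, and $k$-th moment bounded by $1$. Given
\[
n\ge C\left(\frac{\tr\Sigma}{\alpha^2}+\frac{\Gamma\,d_*(\cD)}{\alpha^{\frac k{k-1}}}\right)
\]
samples from $\cD$, Algorithm~\ref{alg:main} satisfies $\|\hat\mu-\mu\|\le\alpha$ with probability at least $9/10$.
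\end{theorem}
\begin{proof}
Write $\xi_i=x_i-\mu$, $p=\alpha^{k/(k-1)}$, and $d_*=d_*(\cD)=m+\sqrt d\,\tau$. Here $\tau=\tau_m(\cD)$ is attained by a subspace $V$, which we may take to have dimension $m\le d$. Minkowski's inequality in $L^{k/2}$ gives $\tau\le\sqrt d$ and
\begin{equation}\label{eq:norm}
\left(\E\|\xi_i\|^k\right)^{2/k}\le m+\tau^2\le d_* .
\end{equation}
We check the hypotheses of Theorem~\ref{thm:master}. Clearly $n\ge\Gamma$. We use five events below, each of probability at least $0.99$.

By Markov's inequality, $\|\bar x-\mu\|^2\le100\tr(\Sigma)/n$ and $\sum_i\|\xi_i\|^2\le100n\tr\Sigma$. These give~\eqref{eq:cond1} when $C$ is large.

Call $i$ an \emph{outlier} if $\dist(\xi_i,V)>r/2$. Our choice of $n$ gives $r\ge\eta C\tau\alpha^{-1/(k-1)}$. So $i$ is an outlier with probability at most $(2\tau/r)^k\le2p/(\eta C)$, and by Markov's inequality there are at most $200np/(\eta C)$ outliers. By Lemma~\ref{lem:tube}, an $r$-independent family contains at most $2m+2$ non-outliers. Therefore every $r$-light $\theta$ satisfies
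\[
\sum_i\theta_i\le\frac{200np}{\eta C}+4\Lambda(2m+2)\le\zeta np,
\qquad\text{where }\zeta=\frac{200/\eta+16}C .
\]
This is the first bound in~\eqref{eq:cond2} when $C$ is large. For the second, Lemma~\ref{lem:resilience} with $q=\zeta p$ gives
\[
\Big\|\sum_i\theta_i\xi_i\Big\|\le2\sqrt\zeta\,n\alpha+200\sqrt{n\tr\Sigma}\le\eta n\alpha .
\]
For the third, \eqref{eq:norm} and Markov's inequality give $\sum_i\|\xi_i\|^k\le100nd_*^{k/2}$. By H\"older's inequality and the identity $p^{1-2/k}=\alpha^2/p$,
\[
\Gamma\sum_i\theta_i\|\xi_i\|^2\le\Gamma(np)^{1-2/k}(100n)^{2/k}d_*\le\frac{100n\alpha^2\,\Gamma d_*}p\le\frac{100(n\alpha)^2}C .
\]
So Theorem~\ref{thm:master} applies, and the total failure probability is at most $0.06$.
\end{proof}

\subsection{Lower Bound}

\begin{theorem}\label{thm:ht-lb}
For every $k\ge2$ there is $c>0$ such that the following holds. Let $\tau_1\ge\tau_2\ge\cdots$ vanish for $m\ge d$, and put $d_*=\min_{m\ge1}(m+\sqrt d\,\tau_m)$. Let $\cP$ be the class of distributions $\cD$ on $\R^d$ with mean in the unit ball, $k$-th moment bounded by $1$, and $\tau_m(\cD)\le\tau_m$ for all $m\geq 1$. Let $\eps\le1$, $\delta\le\eps/(10\sqrt d)$, and $\alpha\le c$. Suppose that an $(\eps,\delta)$-DP algorithm $\cA$ estimates the mean of every $\cD\in\cP$ to within $\alpha$, with probability at least $9/10$, from $n$ samples. Then
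\[
n\ge\frac{c}{\eps\alpha^{\frac k{k-1}}}\cdot\max\left\{\min\left\{d_*,\,d^{\frac k{2k-2}}\right\},\ \eps d_*\right\}.
\]
\end{theorem}
\begin{proof}
Constants in this proof may depend on $k$. Let $\iota=10^{-3}$. The hard distributions are the rotations of
\begin{equation}\label{eq:hard}
\xi=B\cdot\tfrac14p^{-1/k}(e_1+Y),\qquad B\sim\mathrm{Bernoulli}(p).
\end{equation}
Here $Y$ is independent of $B$, lies in the span of $e_2,\dots,e_{j+1}$, and satisfies
\[
\E|\ip{v,Y}|^k\le\iota^k\ \text{ for all unit }v,\qquad\E\|Y\|^k\le\tau_j^k .
\]
These distributions belong to $\cP$. Indeed, centering at most doubles an $L^k$ norm, so the $k$-th moment is bounded by $1$. The span of $e_1$ shows that $\tau_m(\xi)\le\tau_j\le\tau_m$ for $m\le j$, and $\tau_m(\xi)=0$ for $m>j$.

\medskip\noindent\textbf{Step 1: The univariate bound.}
As in~\cite{KSU20}, compare the point mass at $0$ with~\eqref{eq:hard} for $Y=0$ and $p=p_0=(9\alpha)^{k/(k-1)}$. Their means are more than $2\alpha$ apart, and their samples differ in $\ell\sim\mathrm{Bin}(n,p_0)$ entries. Averaging Lemma~\ref{lem:group} over $\ell$ gives $5\le\E e^{\eps\ell}\le e^{2\eps np_0}$. So $\eps np_0\ge0.8$.

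From now on, let $p=(C\alpha)^{k/(k-1)}$, $\alpha'=C\alpha/40$, and $\omega=\eps np$. Take the constant $C$ large enough that $\omega\ge10^5$ and $\alpha'\ge2\alpha$, and take $c$ small enough that $p\le1$. It suffices to show that
\[
\omega=\Omega\left(\min\{d_*,d^{k/(2k-2)}\}\right)\qquad\text{and}\qquad\omega=\Omega(\eps d_*).
\]
Since $d_*\le d$, we may assume that $d\ge2^{16}$.

\medskip\noindent\textbf{Step 2: Applying Lemma~\ref{lem:orbit} to a sample.}
Suppose that $\E\|Y\|^2\le4\iota^2np$, and let $X$ consist of $n$ samples of $\xi$. We have $\ip{e_1,\E\xi}=10\alpha'$, $\|\E\xi\|\le10(1+\iota)\alpha'$, and
\[
\E\|\bar x-\E\xi\|^2\le(10\alpha')^2\cdot\frac{1+\E\|Y\|^2}{np}\le\frac{\alpha'^2}{400}.
\]
So with probability at least $0.99$, $\|\bar x-\E\xi\|\le\alpha'/2$. On this event, $\ip{e_1,\bar x}\ge8\alpha'$, $\|\bar x\|\le20\alpha'$, and $X$ has at most $1.05np$ nonzero entries.

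The class $\cP$ is closed under rotations. By Markov's inequality, with probability at least $0.8$ over $X$, we have $\Pr_{U,\cA}[\|\cA(UX)-U\E\xi\|\le\alpha]\ge1/2$. Hence, with probability at least $0.79$, the three assumptions of Lemma~\ref{lem:orbit} hold with accuracy $\alpha'$ and direction $e_1$.

Suppose also that $X$ has at most $d/2$ distinct nonzero points, and that their $Y$-parts are linearly $\rho$-independent. The points themselves are then linearly $\frac14p^{-1/k}\rho$-independent, and each has first coordinate $\frac14p^{-1/k}$. If their multiplicities are $n_i$, the lemma gives
\begin{equation}\label{eq:key}
8\rho\sqrt d\le150\sum_i\left(e^{\eps n_i}-1\right).
\end{equation}

\medskip\noindent\textbf{Step 3: A discrete subpopulation.}
Let $j=\lceil\omega\rceil$. If $j>d/2$, then $d_*\le d=O(\omega)$. Otherwise, let $\rho=\iota\min\{\tau_j,j^{1/k}\}$, and let $Y$ be uniform on $\{\rho e_2,\dots,\rho e_{j+1}\}$. This meets all the requirements on $Y$. Each multiplicity is distributed as $\mathrm{Bin}(n,p/j)$, so the sum in~\eqref{eq:key} has expectation at most $j(e^{2\omega/j}-1)\le7\omega$. It is therefore at most $700\omega$ with probability at least $0.99$. Some sample satisfies all of these events, and so
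\[
\sqrt d\,\min\{\tau_j,j^{1/k}\}=O(\omega).
\]
(This is trivial if $\tau_j=0$.) If the minimum is $\tau_j$, then $d_*\le j+\sqrt d\,\tau_j=O(\omega)$. Otherwise $\omega^{1-1/k}=\Omega(\sqrt d)$. This proves the first bound.

\medskip\noindent\textbf{Step 4: A Gaussian subpopulation.}
Let $j=\lceil3np\rceil\le4\omega/\eps$. If $j>d/2$, then $d_*\le d=O(\omega/\eps)$. Otherwise, we may again assume $\tau_j>0$, and we let
\[
Y=\frac{\iota\min\{\tau_j,\sqrt j\}}{\sqrt{kj}}\;g,
\]
where $g$ is a standard Gaussian on the span of $e_2,\dots,e_{j+1}$. This also meets all the requirements, by Lemma~\ref{lem:gauss-tails}.

Condition on there being $\ell$ nonzero samples, where $1\le\ell\le1.05np\le j/2$. The squared distance from one of their Gaussian vectors to the span of the others is $\chi^2_\nu$, where $\nu=j-\ell+1\ge\max\{\ell,j/2\}$. By Lemma~\ref{lem:gauss-tails} and a union bound, all $\ell$ of these squared distances are at least $10^{-5}\nu$ with probability at least $0.99$. So~\eqref{eq:key} holds for some sample, with $\rho=\Omega(\min\{\tau_j,\sqrt j\})$ and all $n_i=1$. Its right side is $O(\eps\ell)=O(\omega)$, so
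\[
\sqrt d\,\min\{\tau_j,\sqrt j\}=O(\omega).
\]
If the minimum is $\tau_j$, then $d_*\le j+\sqrt d\,\tau_j=O(\omega/\eps)$. Otherwise, $j\ge\omega$ gives $d=O(\omega)$. This proves the second bound.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{TCKMS22}
\small
\bibitem[AB13]{AB13} H. Avron and C. Boutsidis. Faster subset selection for matrices and applications. \emph{SIAM J. Matrix Anal. Appl.}, 2013.
\bibitem[AD20]{AD20} H. Asi and J. Duchi. Instance-optimality in differential privacy via approximate inverse sensitivity mechanisms. NeurIPS 2020.
\bibitem[ALNP24]{ALNP24} M. Aum\"uller, C. Lebeda, B. Nelson, and R. Pagh. PLAN: Variance-aware private mean estimation. PETS 2024.
\bibitem[BD14]{BD14} R. Barber and J. Duchi. Privacy and statistical risk: Formalisms and minimax bounds. arXiv:1412.4451.
\bibitem[BDKU20]{BDKU20} S. Biswas, Y. Dong, G. Kamath, and J. Ullman. CoinPress: Practical private mean and covariance estimation. NeurIPS 2020.
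\bibitem[BGSUZ21]{BGSUZ21} G. Brown, M. Gaboardi, A. Smith, J. Ullman, and L. Zakynthinou. Covariance-aware private mean estimation without private covariance estimation. NeurIPS 2021.
\bibitem[Bha97]{Bha97} R. Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem[BHS23]{BHS23} G. Brown, S. Hopkins, and A. Smith. Fast, sample-efficient, affine-invariant private mean and covariance estimation for subgaussian distributions. COLT 2023.
\bibitem[BLM13]{BLM13} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration Inequalities}. Oxford, 2013.
\bibitem[BT87]{BT87} J. Bourgain and L. Tzafriri. Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis. \emph{Israel J. Math.}, 1987.
\bibitem[BUV14]{BUV14} M. Bun, J. Ullman, and S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. STOC 2014.
\bibitem[DJYZZ24]{DJYZZ24} Y. Dagan, M. Jordan, X. Yang, L. Zakynthinou, and N. Zhivotovskiy. Dimension-free private mean estimation for anisotropic distributions. NeurIPS 2024.
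\bibitem[DKSS23]{DKSS23} T. Dick, A. Kulesza, Z. Sun, and A. Suresh. Subset-based instance optimality in private estimation. ICML 2023.
\bibitem[DMNS06]{DMNS06} C. Dwork, F. McSherry, K. Nissim, and A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
\bibitem[DSSUV15]{DSSUV15} C. Dwork, A. Smith, T. Steinke, J. Ullman, and S. Vadhan. Robust traceability from trace amounts. FOCS 2015.
\bibitem[DT16]{DT16} L. D\"umbgen and D. Tyler. Geodesic convexity and regularized scatter estimators. arXiv:1607.05455.
\bibitem[DY23]{DY23} W. Dong and K. Yi. Universal private estimators. PODS 2023.
\bibitem[GLSUZ26]{GLSUZ26} R. Gaucher, E. Linder, A. Smith, J. Ullman, and L. Zakynthinou. Dimension-free private mean estimation is impossible without the covariance. arXiv:2611.06615.
\bibitem[HKM22]{HKM22} S. Hopkins, G. Kamath, and M. Majid. Efficient mean estimation with pure differential privacy via a sum-of-squares exponential mechanism. STOC 2022.
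\bibitem[HLY21]{HLY21} Z. Huang, Y. Liang, and K. Yi. Instance-optimal mean estimation under differential privacy. NeurIPS 2021.
\bibitem[HT10]{HT10} M. Hardt and K. Talwar. On the geometry of differential privacy. STOC 2010.
\bibitem[KDH23]{KDH23} R. Kuditipudi, J. Duchi, and S. Haque. A pretty fast algorithm for adaptive private mean estimation. COLT 2023.
\bibitem[KMV22]{KMV22} P. Kothari, P. Manurangsi, and A. Velingker. Private robust estimation by stabilizing convex relaxations. COLT 2022.
\bibitem[KSU20]{KSU20} G. Kamath, V. Singhal, and J. Ullman. Private mean estimation of heavy-tailed distributions. COLT 2020.
\bibitem[MOS26]{MOS26} B. Mahpud, D. Omer, and O. Sheffet. Differentially private approximation of the John ellipsoid. arXiv:2609.32606.
\bibitem[MSU22]{MSU22} A. McMillan, A. Smith, and J. Ullman. Instance-optimal differentially private estimation. arXiv:2210.15819.
\bibitem[Nar23]{Nar23} S. Narayanan. Better and simpler lower bounds for differentially private statistical estimation. arXiv:2310.06289.
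\bibitem[NT24]{NT24} A. Nikolov and H. Tang. General Gaussian noise mechanisms and their optimality for unbiased mean estimation. ITCS 2024.
\bibitem[NTZ13]{NTZ13} A. Nikolov, K. Talwar, and L. Zhang. The geometry of differential privacy: The sparse and approximate cases. STOC 2013.
\bibitem[PTU24]{PTU24} N. Peter, E. Tsfadia, and J. Ullman. Smooth lower bounds for differentially private algorithms via padding-and-permuting fingerprinting codes. COLT 2024.
\bibitem[RBS21]{RBS21} M. Reimherr, K. Bharath, and C. Soto. Differential privacy over Riemannian manifolds. NeurIPS 2021.
\bibitem[SS21]{SS21} V. Singhal and T. Steinke. Privately learning subspaces. NeurIPS 2021.
\bibitem[TCKMS22]{TCKMS22} E. Tsfadia, E. Cohen, H. Kaplan, Y. Mansour, and U. Stemmer. FriendlyCore: Practical differentially private aggregation. ICML 2022.
\bibitem[Tsf24]{Tsf24} E. Tsfadia. On differentially private subspace estimation in a distribution-free setting. arXiv:2402.06465.
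\bibitem[Tyl87]{Tyl87} D. Tyler. A distribution-free M-estimator of multivariate scatter. \emph{Ann. Statist.}, 1987.
\bibitem[Wie12]{Wie12} A. Wiesel. Geodesic convexity and covariance estimation. \emph{IEEE Trans. Signal Process.}, 2012.
\end{thebibliography}

\appendix

\section{Useful Inequalities}

We collect here the standard facts used above.

\begin{lemma}[Gaussian Bounds; see \cite{BLM13}]\label{lem:gauss-tails}
Let $g\sim\cN(0,I)$ and $t>0$. For a symmetric matrix $A$ and a vector $v$, each of the following fails with probability at most $e^{-t}$:
\[
\ip{v,g}\le\sqrt{2t}\,\|v\|,\qquad
\|Ag\|\le\|A\|_F+\sqrt{2t}\,\|A\|_\op,\qquad
g^\top Ag-\tr A\le2\sqrt t\,\|A\|_F+2t\|A\|_\op .
\]
Also, $\Pr[\chi^2_\nu\le a\nu]\le(ea)^{\nu/2}$ for $0<a<1$. For $g\in\R^j$ and $k\ge2$, we have $(\E\|g\|^k)^{1/k}\le\sqrt{kj}$.
\end{lemma}

\begin{lemma}[Symmetrization and Contraction; see \cite{BLM13}]\label{lem:contraction}
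Let $\xi_1,\dots,\xi_n$ be i.i.d.\ with mean $0$ and covariance $\Sigma$. Let $\varphi:\R\to\R$ be $1$-Lipschitz with $\varphi(0)=0$. Then
\[
\E\sup_{\|v\|\le1}\sum_i\big(\varphi(\ip{v,\xi_i})-\E\varphi(\ip{v,\xi_i})\big)\le2\sqrt{n\tr\Sigma}.
\]
\end{lemma}

\begin{lemma}[Derivatives of Trace Functions; see \cite{Bha97}]\label{lem:dk}
Let $\varphi$ be smooth on $(0,\infty)$, and let $M_t$ be a smooth curve of positive definite matrices with $M_0=\mathrm{diag}(m_1,\dots,m_d)$. Let $\dot M$ and $\ddot M$ be its first two derivatives at $t=0$. Then at $t=0$,
\[
\frac{d}{dt}\tr\varphi(M_t)=\tr\big(\varphi'(M_0)\dot M\big),\qquad
\frac{d^2}{dt^2}\tr\varphi(M_t)=\tr\big(\varphi'(M_0)\ddot M\big)+\sum_{a,b}\frac{\varphi'(m_a)-\varphi'(m_b)}{m_a-m_b}\dot M_{ab}^2,
\]
where the quotient is $\varphi''(m_a)$ when $m_a=m_b$.
\end{lemma}

\end{document}
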